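\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tq}{\tilde q}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}

\begin{document}
\begin{frontmatter}

\title{Doubly resonant four-phonon processes and the $T^6$ correction to Beliaev-Landau damping in a pair-condensed Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damping of a phonon of energy of order $k_BT$ in a three-dimensional superfluid with a convex acoustic branch, such as a Fermi gas on the BEC side of the BEC-BCS crossover. The Beliaev-Landau rate scales as $T^5$, and the usual power counting puts its first correction at order $T^7$. We show that this correction appears at order $T^6$, up to a logarithm. A $2\leftrightarrow2$ collision can proceed through two sequences of three-phonon processes. In a coplanar geometry both sequences are resonant at once, and their interference is singular. We calculate the resulting correction for any wave number on the thermal scale and any interaction strength giving a convex branch. It always reduces the damping, and it makes the early decay nonexponential. At very low temperature it scales as $T^6/\sqrt{\ln(1/T)}$, with a coefficient given by an explicit series. At small wave number $q$ it varies as $\sqrt q$, which we also obtain from the phonon kinetic equation. Higher orders are estimated by a power counting that allows for multiple resonances. At zero temperature the effect disappears. There we extend the $q^7$ correction, found by Kurkjian, Castin and Sinatra for the unitary gas, to the whole convex side of the crossover.
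\end{abstract}
\end{frontmatter}

\section{Introduction}

A superfluid at low temperature behaves as a weakly interacting gas of phonons, even when its constituents interact strongly. The lifetime of the phonons is then predicted by quantum hydrodynamics \cite{LK}. If the acoustic branch starts convex, the leading mechanisms are the Beliaev and Landau three-phonon processes \cite{Beliaev,HM,PS}. If it starts concave, they are the four-phonon processes of Landau and Khalatnikov.

Both situations occur in spin-$1/2$ Fermi gases with zero-range interactions, where the curvature parameter $\gamma$ of the branch varies with the scattering length \cite{KCS2016}. It is positive on the BEC side of the crossover and negative in the BCS limit. The point where it vanishes is not yet known with certainty \cite{Open,CT}. We assume $\gamma>0$ throughout. Since we use only the low-energy theory, our results also apply to Bose gases.

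Kurkjian, Castin and Sinatra \cite{KCS} expressed the golden-rule rate as $T^5$ times a universal function of $\tq=\hbar cq/k_BT$, where $c$ is the speed of sound. They went beyond this order for the unitary gas at $T=0$, where they found the $q^7$ correction to the $q^5$ law and completed an earlier calculation \cite{Bighin}. At nonzero temperature, the energy shift at second order in the cubic coupling is known \cite{EM,CSS}, and the golden-rule rate of the Bose gas has been analysed mathematically \cite{DP}. The work closest to ours is that of Castin, Serafin and Sinatra \cite{CSS}. Their power counting gives, in three dimensions, a relative correction of order $T^2$ to the golden rule. In two dimensions they found that the fourth order in the coupling is singular on the energy shell, and they regularised it by giving complex energies to the intermediate phonons. To our knowledge, the first correction at $T>0$ in three dimensions has not been calculated.

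We calculate it here and find that it is larger than this power counting suggests. Let $m$ be the particle mass, $\rho$ the density and $\mu$ the chemical potential, and set
\be
\epsilon=\frac{k_BT}{mc^2},\qquad
\Lambda=\frac{\rho}{3}\frac{\dd^2\mu/\dd\rho^2}{\dd\mu/\dd\rho},\qquad
g^2=\frac{9(1+\Lambda)^2}{8\rho}\left(\frac{mc}{\hbar}\right)^3,\qquad
\lambda=\frac{g\epsilon}{\sqrt\gamma}.
\ee
The expansion parameter of reference \cite{CSS} is $\lambda^2$. Our main result is a term linear in $\lambda$. When $\epsilon\to0$ at fixed $\tq$ and fixed interaction strength,
\be
\frac{\hbar\Gamma_q}{mc^2}=\frac{g^2\epsilon^5}{4\pi}\left[\tG(\tq)-\frac{8\lambda}{\sqrt3}\,\re\Phi(\tq,\ell)+O_*(\epsilon^2)\right].
\label{eq:main}
\ee
Here $\tG$ is the known golden-rule function (\ref{eq:Gt}), and $O_*$ means ``of order, up to powers of $\ln\epsilon$''. The new function $\Phi$ is the universal double integral (\ref{eq:Phi}), and $\re\Phi>0$. The parameter $\ell$ of equation (\ref{eq:ell}) grows as $\frac43\ln(1/\epsilon)$ and contains the remaining dependence on the system.

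In section \ref{sec:method} we map the thermal problem onto the decay of a single excitation in a vacuum. Section \ref{sec:second} treats the second order in the coupling. Section \ref{sec:fourth} is devoted to the fourth order, where the singularity appears. In section \ref{sec:appl} we deduce equation (\ref{eq:main}), its limiting forms and the zero-temperature result. As in references \cite{KCS,CSS}, we work with a perturbative effective theory. The size of the remainder in (\ref{eq:main}) rests on the term-by-term power counting of \ref{app:count}, which is not a mathematical bound on the full series.

\section{The effective approach}
\label{sec:method}

\subsection{Phonon Hamiltonian at small angles}

From now on $\hbar=m=c=k_B=1$, so that $T=\epsilon$. The gapped fermionic excitations are exponentially rare and are omitted. At $T=0$ the real part of the phonon energy is
\be
\omega_\kk=|\kk|+\frac{\gamma}{8}|\kk|^3+\left[\frac{\eta}{16}+\frac{g^2}{60\pi^2}\ln|\kk|\right]|\kk|^5+\ldots
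\label{eq:disp}
\ee
The coefficient of the logarithm is known (\cite{EM} and footnote 9 of \cite{CSS}). The constant $\eta$ is defined by this equation and, like $\gamma$, is an input of the theory.

Energy denominators can be small only for phonons travelling within an angle $O(\epsilon)$ of the wave vector $\qq$ under study \cite{LK,KCS}. We write $\kk=(k\bth,k)$, where $k$ is the component along $\qq$ and $\bth$ is a two-dimensional angle. With $s=(3\gamma/4)^{1/2}$,
\be
\omega_\kk=k+\frac{k\theta^2}{2}+\frac{s^2k^3}{6}+r_\kk,\qquad
r_\kk=-\frac{k\theta^4}{8}+\frac{s^2k^3\theta^2}{4}+\left[\frac{\eta}{16}+\frac{g^2}{60\pi^2}\ln k\right]k^5+\ldots
\label{eq:KP}
\ee
Without $r_\kk$, this is the Kadomtsev-Petviashvili (KP) dispersion law. At small angles the hydrodynamic Hamiltonian in a volume $L^3$ reduces to \cite{KCS,CT}
\be
\hat H=\sum_\kk\omega_\kk\hat b_\kk^\dagger\hat b_\kk+\frac{g}{2L^{3/2}}\sum_{\kk_1,\kk_2}\sqrt{k_1k_2(k_1+k_2)}\left(\hat b^\dagger_{\kk_1}\hat b^\dagger_{\kk_2}\hat b_{\kk_1+\kk_2}+\mathrm{h.c.}\right).
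\label{eq:H}
\ee
Nonresonant, quartic and large-angle terms contribute to the energy shift at order $\epsilon^5$, which we shall take from the full theory. Otherwise they are smaller by $\epsilon^2$ than the terms we keep, as are the gradient corrections to the vertex.

\subsection{Response function and doubling of the modes}

A weak coherent excitation of the mode $\qq$ evolves as $C_\qq(t)=\langle[\hat b_\qq(t),\hat b_\qq^\dagger]\rangle$, where the average is thermal. The damping rate is the decay rate of $|C_\qq|^2$.

We use the Araki-Woods, or thermofield, representation \cite{AW,TU}, which reference \cite{DP} applies to the golden rule. We introduce a copy $\tilde b_\kk$ of each mode and write, for $k>0$,
\be
\hat b_\kk=\sqrt{1+n_k}\,\hat c_\kk+\sqrt{n_k}\,\hat c^\dagger_{-\kk},\qquad
\tilde b_\kk=\sqrt{1+n_k}\,\hat c_{-\kk}+\sqrt{n_k}\,\hat c^\dagger_\kk,
\ee
with $n_k=1/(\eee^{k/\epsilon}-1)$. The thermal state is the vacuum of the $\hat c_\kk$, and the evolution is generated by $\hat H-\tilde H$. The variable $k$ now takes both signs. A negative $k$ describes the removal of a thermal phonon, and $\omega_{-\kk}=-\omega_\kk$. We define the positive weight
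\be
w(k)=\frac{k}{1-\eee^{-k/\epsilon}},\qquad w(-k)=\eee^{-k/\epsilon}w(k).
\ee
The cubic part of $\hat H$ is $(g/6L^{3/2})\sum\hat\varphi_{\kk_1}\hat\varphi_{\kk_2}\hat\varphi_{\kk_3}$, summed over $\kk_1+\kk_2+\kk_3=\mathbf0$, with
\be
\hat\varphi_\kk=\sqrt{w(k)}\,\hat c_\kk+\sqrt{w(-k)}\,\hat c^\dagger_{-\kk}.
\ee
The cubic part of $\tilde H$ follows by exchanging $w(k)$ and $w(-k)$. In the difference, the splitting $\kk\to\kk_1,\kk_2$ and the inverse merging have the matrix element $M/L^{3/2}$, with
\be
M=g\sqrt{w(k_1)w(k_2)w(k)}\,\bigl(1-\eee^{-k/\epsilon}\bigr)=gk\sqrt{\frac{w(k_1)w(k_2)}{w(k)}}.
\label{eq:vertex}
\ee
With the exact energies in the Bose factors, the term $\hat c^\dagger\hat c^\dagger\hat c^\dagger$ carries the factor $1-\exp[-(\omega_{\kk_1}+\omega_{\kk_2}+\omega_{\kk_3})/2\epsilon]$. This factor is $O(\epsilon^2)$ and vanishes on resonance, so we drop the term. The vacuum is then stationary, and $C_\qq(t)$ is the survival amplitude of the state $\hat c_\qq^\dagger|0\rangle$. Its Laplace transform is $1/[z-\omega_\qq-\Sigma(z)]$, where $\Sigma$ is given by ordinary time-ordered diagrams with the vertex (\ref{eq:vertex}).

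Two energy scales are present. A typical denominator is of order $\gamma\epsilon^3$, and a typical width is of order $g^2\epsilon^5$. Their ratio is $\lambda^2$. We consider times of the order of the lifetime, so we need $\Sigma(z)$ for $\im z>0$ and $z-\omega_\qq=O_*(\epsilon^5)$.

\section{Second order in the coupling: the complex dispersion relation}
\label{sec:second}

\subsection{Energy shift and golden-rule rate}

At second order a phonon of wave number $k$ has the complex energy
\be
z_k=(1+\delta c)k+\frac{\gamma}{8}k^3+\left[\frac{\eta}{16}+\frac{g^2}{60\pi^2}\ln\epsilon\right]k^5+\frac{g^2\epsilon^5}{8\pi^2}S(k/\epsilon).
\label{eq:zk}
\ee
Here $\delta c=O_*(\epsilon^4)$ is real and will play no role. With $f(p)=1/(\eee^p-1)$,
\begin{align}
S(x)&=\frac{2}{15}x^5\ln x+4\int_0^\infty\dd p\,p^2f(p)\left[(x-p)^2\ln|x-p|-(x+p)^2\ln(x+p)\right]-\ii\pi\tG(x),\label{eq:S}\\
\tG(x)&=\frac{8\pi^4}{15}x+\int_0^x\dd p\,p^2(x-p)^2\,[1+4f(p)].\label{eq:Gt}
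\end{align}
The thermal real part is equation (22) of reference \cite{CSS}, which includes large angles and the quartic Hamiltonian. The function $\tG$ is the sum of the Beliaev and Landau functions of reference \cite{KCS}, and the golden-rule rate is $\Gamma^0_k=g^2\epsilon^5\tG(k/\epsilon)/4\pi$. Since $(x-p)^2/x$ increases with $x$ for $x>p$, equation (\ref{eq:Gt}) shows that
\be
\Gamma^0_k/k\quad\text{is an increasing function of }k.
\label{eq:mono}
\ee

\subsection{Dressing of the internal lines}

We sum the self-energy insertions into the internal lines and keep only skeleton diagrams, that is diagrams without such insertions. At leading order a line $k>0$ then carries the energy $z_k$, and a line $-k$ carries $-z_k^*$.

We must check that this dressing does not change the second-order diagram at relative order $\lambda$. Write a dressed line as $\eee^{-\ii\omega_\kk t}F_k(t)$. In the time domain the integral over transverse momenta is Gaussian, and it gives
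\be
\Sigma_2(z)=-\frac{g^2}{8\pi^2}\int_{\mathbb R}\dd k\,k^2(q-k)^2(1+n_k+n_{q-k})\int_0^\infty\frac{\dd t}{t}\,\eee^{\ii\Delta_kt}\,\eee^{\ii(z-\omega_\qq)t}F_k(t)F_{q-k}(t),
\ee
with $\Delta_k=s^2qk(q-k)/2$. The short-time cutoff disappears when we subtract the undressed on-shell value. The difference contains $\eee^{\ii(z-\omega_\qq)t}F_kF_{q-k}-1$. This factor vanishes at $t=0$ and, apart from terms $O_*(\lambda^2)$, varies on the scale of the lifetime. An integration by parts therefore reduces the time integral to $O_*(\Gamma^0/|\Delta_k|)$. The integral over $k$ converges, because the weight vanishes linearly at the zeros of $\Delta_k$. Thus $\omega_\qq+\Sigma_2(z)=z_q+O_*(\epsilon^7)$.

\section{Fourth order in the coupling: doubly resonant processes}
\label{sec:fourth}

\subsection{The crossed diagram}

There is one skeleton diagram at fourth order. Let $\kk_1+\kk_2+\kk_3=\qq$ and $\mathbf K_i=\qq-\kk_i$. The successive states are
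\be
\qq\ \to\ (\kk_1,\mathbf K_1)\ \to\ (\kk_1,\kk_2,\kk_3)\ \to\ (\kk_2,\mathbf K_2)\ \to\ \qq.
\ee
We call the three intermediate energy denominators $D_1$, $D_0$ and $D_2$, in this order. Multiplying the four vertices, we get
\be
\Sigma_\times(z)=g^4\int\frac{\dd k_1\dd k_2}{(2\pi)^6}\,\frac{q^2K_1K_2\,w(k_1)w(k_2)w(k_3)}{w(q)}\,J,\qquad
J=\int\frac{\dd^2p_1\,\dd^2p_2}{D_0D_1D_2},
\label{eq:cross}
\ee
where the $\pp_i$ are the transverse components of the $\kk_i$. At $T=0$ all the $k_i$ are positive. This is then diagram II of reference \cite{KCS}, whose imaginary part vanishes at order $q^7$.

We show in \ref{app:J} that $J$ is finite on the energy shell, and contributes $O(\epsilon^7)$ to $\Sigma$, unless $K_1$ and $K_2$ are both negative. This sector exists only at $T>0$. In it we set $K_1=-x$, $K_2=-y$ with $x,y>0$, and
\be
u=q+x,\qquad v=q+y,\qquad Q=q+x+y,\qquad V=qxyuvQ.
\label{eq:V}
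\ee
Then $k_1=u$, $k_2=v$ and $k_3=-Q$. The phonon $q$ collides with a thermal phonon $Q$ and produces $u$ and $v$. This can happen in two ways:
\be
Q\to x+v\ \text{ then }\ q+x\to u,\qquad\text{or}\qquad Q\to y+u\ \text{ then }\ q+y\to v.
\ee
The crossed diagram is the interference between these two sequences. The factor multiplying $J$ in (\ref{eq:cross}) becomes $V\cN$, with
\be
\cN=\frac{(1+n_u)(1+n_v)\,n_Q}{1+n_q}=\frac{n_un_v(1+n_Q)}{n_q}>0,
\label{eq:N}
\ee
and the denominators are
\be
D_1=z-z_u+z_x^*,\qquad D_2=z-z_v+z_y^*,\qquad D_0=z-z_u-z_v+z_Q^*.
\label{eq:D}
\ee
Each energy is evaluated at the full wave vector of its phonon.

\subsection{An identity between the energy denominators}

We first keep only the KP part of the energies. With $\delta z=z-\omega_\qq$, and with $\bth_x,\bth_y$ the directions of the phonons $x$ and $y$,
\begin{align}
D_1&=\delta z+\frac{qx}{2u}(\theta_x^2-s^2u^2),\qquad D_2=\delta z+\frac{qy}{2v}(\theta_y^2-s^2v^2),\label{eq:D12}\\
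D_0&=\delta z+\frac{qx\theta_x^2}{2u}+\frac{qy\theta_y^2}{2v}-\frac{qx\theta_x^2+qy\theta_y^2+xy|\bth_x-\bth_y|^2}{2Q}+\frac{s^2}{2}xy(u+v).
\end{align}
Collecting the constant terms and the coefficients of $\theta_x^2$, $\theta_y^2$ and $\bth_x\cdot\bth_y$, we find
\be
qD_0+yD_1+xD_2=Q\,\delta z+\frac{V}{2Q^2}\left|\frac{\bth_x}{u}+\frac{\bth_y}{v}\right|^2.
\label{eq:identity}
\ee
On the energy shell $\delta z=0$, the denominators $D_1$ and $D_2$ vanish on the cones $\theta_x=su$ and $\theta_y=sv$. When the two phonons lie on opposite sides of $\qq$, equation (\ref{eq:identity}) shows that $D_0$ vanishes too, whatever the values of $x$ and $y$. Moreover, a combination of the three denominators with positive coefficients is stationary at that point. These are Landau's conditions for a singularity \cite{Landau}, here satisfied exactly on the energy shell.

The coplanar configuration is conveniently described by the parametrisation of KP resonances due to Zakharov and Schulman \cite{ZS}. Take $\alpha_1<\alpha_2<\alpha_3<\alpha_4$ with $\alpha_2+\alpha_3=0$, and assign to the pair $i<j$ a phonon with
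\be
k_{ij}=\alpha_j-\alpha_i,\qquad\theta_{ij}=s(\alpha_i+\alpha_j).
\ee
The phonons $x,q,y,u,v,Q$ are the pairs $12,23,34,13,24,14$. The product $V$ is the Vandermonde determinant of the $\alpha_i$.

\subsection{Detuning of the double resonance}

The terms of order $\epsilon^5$ in the energies lift this degeneracy. At that order we may evaluate them in the coplanar configuration. According to (\ref{eq:D}), the term $Q\,\delta z$ in (\ref{eq:identity}) is replaced with $Q(z-z_q)+\cF$, where $\cF=\cF[z_k]$ and, for any function $h$,
\be
\cF[h]=Qh_q+qh_Q^*-vh_u-uh_v+yh_x^*+xh_y^*.
\label{eq:F}
\ee
Let $h=kP(k,\theta)$ with $P$ a real polynomial, even in $k$. Then
\be
\cF[h]=qQ(P_{23}+P_{14})-uv(P_{13}+P_{24})+xy(P_{12}+P_{34}).
\ee
This polynomial is totally antisymmetric in the four $\alpha_i$, so it is divisible by $V$, which has degree six. It vanishes if $P$ has degree less than four. In particular $\delta c$ drops out. If $P$ is homogeneous of degree four, $\cF[h]$ is a constant multiple of $V$. We fix the constants at $(\alpha_i)=(-3,-1,1,3)/2$, where $V=12$:
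\be
\cF[k^5]=10V,\qquad\cF[k\theta^4]=2s^4V,\qquad\cF[k^3\theta^2]=-2s^2V.
\ee
The two angular terms of $r_\kk$ thus contribute $-3s^4V/4=-27\gamma^2V/64$. Adding the contribution of (\ref{eq:zk}), we obtain
\be
\cF=\frac{g^2V}{8\pi^2}\,(R-\ell),\qquad
\ell=\frac43\ln\frac1\epsilon+\frac{\pi^2}{8g^2}\left(27\gamma^2-40\eta\right).
\label{eq:ell}
\ee
Here $R=\cF[S]/V$ is a universal function, evaluated at the rescaled wave numbers $q/\epsilon$, $x/\epsilon$ and $y/\epsilon$.

The imaginary part of the detuning has a definite sign. Since $u,v,Q>q$, property (\ref{eq:mono}) gives
\be
\im\cF=\frac12\left(-Q\Gamma^0_q+q\Gamma^0_Q+v\Gamma^0_u+u\Gamma^0_v+y\Gamma^0_x+x\Gamma^0_y\right)\ge\frac{uv}{q}\Gamma^0_q\ge Q\,\Gamma^0_q,
\label{eq:ImF}
\ee
where we used $uv=qQ+xy$.

\subsection{Integration over the angles}

Let $\pi+\psi$ be the relative azimuth of $\bth_x$ and $\bth_y$. From (\ref{eq:D12}), the measure is
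\be
\dd^2p_1\,\dd^2p_2=2\pi\,\frac{xyuv}{q^2}\,\dd D_1\,\dd D_2\,\dd\psi,
\ee
after integration over the global azimuth. As functions of $\theta_x^2$ and $\theta_y^2$, the factors $1/D_1$ and $1/D_2$ have their poles below the real axis. Near the coplanar point $D_0$ decreases when $\theta_x^2$ or $\theta_y^2$ increases, by (\ref{eq:identity}), so its zero lies above the axis.

We push both contours downwards near this point, by a distance of order $s^2\epsilon^2$. In every term where a variable stays on the displaced contour, $D_0$ acquires a positive imaginary part of order $\gamma\epsilon^3$. These terms remain finite when the detuning tends to zero, and they contribute $O(\epsilon^7)$ to $\Sigma$. The singular part is the double residue at $D_1=D_2=0$, where
\be
qD_0=Z+\frac{s^2V}{Q^2}(1-\cos\psi),\qquad Z=Q(z-z_q)+\cF.
\ee
The last integral is elementary:
\be
\int_{-\pi}^{\pi}\frac{\dd\psi}{D_0}=\frac{2\pi q}{\sqrt Z\,\sqrt{Z+2s^2V/Q^2}}\simeq\frac{\sqrt2\,\pi qQ}{s\sqrt{VZ}}.
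\ee
All square roots are principal values. The integral is dominated by $|\psi|=O_*(\lambda)$. Including the factor $(-2\pi\ii)^2$ of the residues, we find $J\simeq-8\sqrt2\,\pi^4\sqrt V/(sq^2\sqrt Z)$, and finally
\be
\Sigma_\times(z)=-\frac{g^4}{2\pi^2q^2\sqrt{6\gamma}}\int_0^\infty\dd x\int_0^\infty\dd y\,\frac{V^{3/2}\cN}{\sqrt{Q(z-z_q)+\cF}}+O_*(\epsilon^7).
\label{eq:Sx}
\ee
The integral converges by (\ref{eq:ImF}) and the exponential decay of $\cN$. Since $V\propto\epsilon^6$ and $\cF=O_*(\epsilon^6)$, it is $O_*(\epsilon^6)$. The counting of \ref{app:count} places the skeleton diagrams of higher order at $O_*(\epsilon^7)$.

\section{Application: phonon damping in the BEC-BCS crossover}
\label{sec:appl}

\subsection{General expression of the damping rate}

We expand $1/[z-z_q-\Sigma_\times(z)]$ to first order in $\Sigma_\times$ and use $Z^{-1/2}=\eee^{-\ii\pi/4}\int_0^\infty\dd\tau\,\eee^{\ii Z\tau}/\sqrt{\pi\tau}$, valid for $\im Z>0$. At fixed $\Gamma_q^0t$, this gives
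\begin{align}
C_\qq(t)&=\eee^{-\ii z_qt}\left[1+\int_0^t\dd\tau\,(t-\tau)\,\mathcal K(\tau)+O_*(\epsilon^2)\right],\label{eq:Ct}\\
\mathcal K(\tau)&=\frac{g^4\,\eee^{\ii\pi/4}}{2\pi^2q^2\sqrt{6\pi\gamma\tau}}\int_0^\infty\dd x\int_0^\infty\dd y\,\frac{V^{3/2}\cN}{\sqrt Q}\,\eee^{\ii\cF\tau/Q}.
\end{align}
At early times the correction grows as $t^{3/2}$ and makes $|C_\qq|^2$ exceed the golden-rule exponential. By (\ref{eq:ImF}), the kernel decays at least as fast as $\eee^{-\Gamma^0_q\tau}$. After a few lifetimes the bracket in (\ref{eq:Ct}) therefore tends to $1+\Sigma_\times'(z_q)-\ii\Sigma_\times(z_q)t$. The limit $\epsilon\to0$ being taken first, the corrected complex energy is $z_q+\Sigma_\times(z_q)$.

We insert (\ref{eq:ell}) in (\ref{eq:Sx}) and measure all wave numbers in units of $\epsilon$, so that the Bose factors in $\cN$ become the function $f$. Since $\im R>0$, we have $\sqrt{R-\ell}=\ii\sqrt{\ell-R}$, and
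\be
\Sigma_\times(z_q)=\frac{\ii g^3\epsilon^6}{\pi\sqrt{3\gamma}}\,\Phi(\tq,\ell),\qquad
\boxed{\ \Phi(\tq,\ell)=\frac{1}{\tq^2}\int_0^\infty\dd x\int_0^\infty\dd y\,\frac{V\cN}{\sqrt{\ell-R}}\ }
\label{eq:Phi}
\ee
The functions $V$, $\cN$ and $R=\cF[S]/V$ are given by equations (\ref{eq:V}), (\ref{eq:N}), (\ref{eq:F}) and (\ref{eq:S}). Writing $\Gamma_q=\Gamma_q^0-2\im\Sigma_\times(z_q)$, we arrive at equation (\ref{eq:main}), the central result of this paper.

The phase of the integrand in (\ref{eq:Phi}) lies strictly between $0$ and $\pi/2$. For all $\tq$ and $\ell$, the double resonance thus lowers both the damping rate and the frequency of the phonon.

\subsection{Very low temperature}

When $\ell\to+\infty$ at fixed $\tq$, we can neglect $R$, and $\Phi\sim I(\tq)/(\tq^2\sqrt\ell)$ with $I=\iint\dd x\,\dd y\,V\cN$. The unknown constant $\eta$ then disappears:
\be
\frac{\Gamma_q-\Gamma_q^0}{\Gamma_q^0}\underset{\epsilon\to0}{\sim}-\frac{4g\epsilon}{\sqrt{\gamma\ln(1/\epsilon)}}\,\frac{I(\tq)}{\tq^2\,\tG(\tq)}.
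\label{eq:lowT}
\ee
This equivalent is approached only logarithmically, so (\ref{eq:Phi}) is preferable in practice.

To evaluate $I$, we expand the last form of (\ref{eq:N}) as $(\eee^{\tq}-1)\sum\eee^{-iu-jv-lQ}$, with $i,j\ge1$ and $l\ge0$. Summing over $l$ at fixed $A=i+l$ and $B=j+l$ gives
\be
\cN=\sum_{A,B\ge1}\left[\eee^{-\max(A,B)\tq}-\eee^{-(A+B)\tq}\right]\eee^{-Ax-By}.
\ee
The integrals over $x$ and $y$ then factorise:
\be
I(\tq)=\tq\sum_{A,B\ge1}\left[\eee^{-\max(A,B)\tq}-\eee^{-(A+B)\tq}\right]\left(\frac{\tq^2}{A^2}+\frac{6\tq}{A^3}+\frac{12}{A^4}\right)\left(\frac{\tq}{B^2}+\frac{2}{B^3}\right).
\label{eq:I}
\ee
The limiting behaviors are
\be
I(\tq)\underset{\tq\to0}{\sim}\left[36\zeta(3)^2-20\zeta(6)\right]\tq^2,\qquad
I(\tq)\underset{\tq\to\infty}{\sim}\tq^4\eee^{-\tq}.
\ee
The first coefficient is $24\sum\min(A,B)/(A^4B^3)$, evaluated with Euler's sum $\sum_{A>B}A^{-4}B^{-2}=\zeta(3)^2-\frac43\zeta(6)$. The exponential decay at large $\tq$ reflects the need for a thermal phonon with $Q>q$.

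\subsection{Weakly interacting limit}

Consider a dilute Bose gas, such as the gas of dimers in the BEC limit, and let $m$, $\rho$ and the scattering length $a$ refer to the bosons. Bogoliubov theory gives $\Lambda=0$, $\gamma=1$, $\eta=-1/8$ and $g^2=9\pi^{3/2}(\rho a^3)^{1/2}$. For $g^2\ln(1/\epsilon)\ll1$ we have $\ell\simeq4\pi^2/g^2\gg1$, and
\be
\frac{\Gamma_q-\Gamma_q^0}{\Gamma_q^0}\simeq-12\sqrt{3\pi}\,(\rho a^3)^{1/2}\,\epsilon\,\frac{I(\tq)}{\tq^2\,\tG(\tq)}.
\label{eq:bose}
\ee
In this regime the loop expansion is the expansion in $(\rho a^3)^{1/2}$. Equation (\ref{eq:bose}) is therefore the term linear in $\epsilon$ of the first correction in this parameter, independently of \ref{app:count}. The term of order $\epsilon^0$ is already contained in $\Gamma_q^0$ through the exact equation of state.

\subsection{Long-wave limit}

When $\tq\to0$ at fixed $\ell$, we have $V\sim\tq x^2y^2(x+y)$ and $\cN\sim\tq f(x)f(y)[1+f(x+y)]$. The real part of $\cF[S]$ tends to zero, while its imaginary part tends to $2\pi[y\tG(x)+x\tG(y)]$. The widths of the thermal phonons then dominate the detuning, and
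\be
\Phi\sim\eee^{\ii\pi/4}\,\mathcal C\sqrt{\frac{\tq}{2\pi}},\qquad
\mathcal C=\int_0^\infty\dd x\int_0^\infty\dd y\,\frac{x^3y^3(x+y)^{3/2}f(x)f(y)[1+f(x+y)]}{\sqrt{y\tG(x)+x\tG(y)}}.
\ee
The constant $\mathcal C$ is a pure number. Since $\tG\sim8\pi^4\tq/15$, Landau damping is corrected as
\be
\frac{\Gamma_q}{\Gamma_q^0}\simeq1-\frac{15\,\mathcal C}{2\sqrt3\,\pi^{9/2}}\,\frac{\lambda}{\sqrt{\tq}},
\label{eq:smallq}
\ee
for $\tq\ll1$, $\tq|\ell|\ll1$ and $\tq\gg\lambda^2$. This limit can also be treated with the phonon kinetic equation, which provides an independent check (\ref{app:boltz}).

\subsection{Zero temperature at any interaction strength}

At $T=0$ the double resonance is absent and the first correction is of order $q^7$. Reference \cite{KCS} obtained it at unitarity, using conformal invariance \cite{SW} to fix the gradient correction to the vertex. Galilean invariance is in fact sufficient.

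With two more gradients, the on-shell matrix element multiplied by $(\omega_1\omega_2\omega_3)^{1/2}$ acquires a polynomial of degree five in the frequencies. This polynomial is symmetric in $\omega_1,\omega_2,-\omega_3$, whose sum is zero. It is therefore unique up to a factor, and
\be
M=g\sqrt{\omega_1\omega_2\omega_3}\,\left[1+\chi\,(\omega_1^2+\omega_2^2+\omega_3^2)\right].
\ee
We determine $\chi$ by letting one wave number $k$ tend to zero. The soft phonon is then a slow modulation of the density and of the velocity $\mathbf v$. In this background the other phonon has the energy $\omega_q(\rho)+\qq\cdot\mathbf v$, as in the theory of Landau and Khalatnikov \cite{LK}. Hence
\be
M\simeq\sqrt{\frac{k}{2\rho}}\left(\rho\,\partial_\rho\omega_q+q\cos\vartheta\right),\qquad
\cos\vartheta=\left(\frac{\dd\omega_q}{\dd q}\right)^{-1}\simeq1-\frac{3\gamma}{8}q^2,
\ee
where the angle $\vartheta$ follows from energy conservation. Set $\gamma'=\rho\,\dd\gamma/\dd\rho$ at fixed scattering length, and $G=\dd\ln c/\dd\ln\rho=(1+3\Lambda)/2$. The cubic term of the spectrum is proportional to $\gamma/c$, so $\rho\,\partial_\rho\omega_q=Gq+(\gamma'-G\gamma)q^3/8$. Comparing the two forms of $M$ gives
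\be
\chi=-\frac\gamma8+\frac{\gamma'-2\gamma}{24(1+\Lambda)}.
\ee
At unitarity $\gamma'=0$ and $1+\Lambda=8/9$, and we recover the value $\chi=-7\gamma/32$ of reference \cite{KCS}.

The golden rule reads
\be
\frac{1}{4\pi q}\int_0^{\omega_q}\dd\omega_1\,k_1\frac{\dd k_1}{\dd\omega_1}\,k_2\frac{\dd k_2}{\dd\omega_2}\,M^2
\simeq\frac{g^2q^5}{120\pi}\left[1+\left(\frac{22}{7}\chi+\frac{13}{28}\gamma\right)q^2\right].
\ee
We used $k\,\dd k/\dd\omega\simeq\omega(1-\gamma\omega^2/2)$ and the fact that $(\omega_1^2+\omega_2^2)/\omega_q^2$ averages to $4/7$ with the weight $\omega_1^2\omega_2^2$.

The other $q^7$ terms come from the width of the initial phonon and from the $1\to3$ cascade. They were calculated in reference \cite{KCS} with the hydrodynamic vertex, so they depend on the interaction strength only through $g$ and $\gamma$. In our notation their relative sizes are $g^2q^2/(18\pi^2\gamma)$ and $-g^2q^2/(84\pi^2\gamma)$. Altogether,
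\be
\Gamma_q\underset{T=0}{=}\frac{g^2q^5}{120\pi}\left\{1+\left[\frac{\gamma}{14}+\frac{11(\gamma'-2\gamma)}{84(1+\Lambda)}+\frac{11g^2}{252\pi^2\gamma}\right]q^2+o(q^2)\right\}.
\label{eq:T0}
\ee
At unitarity, with $\xi_B$ the Bertsch parameter, the square bracket reduces to the published value $-25\gamma/112+22\sqrt3\,\xi_B^{3/2}/(1701\gamma)$.

\section{Conclusion}

We have calculated the first correction to the Beliaev-Landau damping of a thermal phonon in three dimensions. The golden rule remains exact at leading order, as concluded in reference \cite{CSS}, but it is approached more slowly than expected. The relative correction is of order $T$ up to a logarithm, rather than $T^2$, and it is always negative. It originates in the degeneracy of the KP resonances, which makes two sequences of three-phonon processes resonant together in a coplanar geometry. The third dimension weakens the resulting singularity to an inverse square root, without removing it.

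At zero temperature, equation (\ref{eq:T0}) gives the $q^7$ term wherever the branch is convex, in terms of the equation of state, the curvature parameter and its density derivative.

We have not determined the $T^7$ term at nonzero temperature, to which diagrams of sixth order in the coupling are expected to contribute. Nor does the expansion apply near $\gamma=0$ or for $\tq\lesssim\lambda^2$. A measurement of sound damping in a homogeneous gas could test the term linear in $T$ in the ratio $\Gamma_q/\Gamma_q^0$ at fixed $\tq$, or the $\tq^{-1/2}$ law (\ref{eq:smallq}).

\appendix

\section{The crossed diagram outside the singular sector}
\label{app:J}

We evaluate $J$ with the KP energies, for arbitrary signs of the $k_i$. With $\beta_i=k_iK_i$,
\be
D_i=\delta z+\frac{s^2}{2}q\beta_i-\frac{qp_i^2}{2\beta_i}\quad(i=1,2),\qquad
D_0=\delta z+\frac{s^2}{2}K_1K_2K_3-\sum_{i=1}^3\frac{p_i^2}{2k_i}.
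\ee
We combine the denominators as
\be
\frac{1}{D_0D_1D_2}=2\int_0^\infty\frac{\dd t_1\,\dd t_2}{(D_0+t_1D_1+t_2D_2)^3}.
\ee
The combination is a constant $E$ minus a quadratic form in $(\pp_1,\pp_2)$, whose $2\times2$ matrix has a determinant $U$. Integration over the momenta gives
\be
J=\pi^2\int_0^\infty\frac{\dd t_1\,\dd t_2}{E\,U},
\ee
where $U$ is shifted by $-\ii0$ times the sign of the trace of the matrix. In terms of $\tau_1=t_1+K_2/q$ and $\tau_2=t_2+K_1/q$,
\be
E=\delta z\,(1+t_1+t_2)+\frac{s^2q}{2}(\beta_1\tau_1+\beta_2\tau_2),\qquad
U=\frac{q\,(\beta_1\tau_1+\beta_2\tau_2+qk_3\tau_1\tau_2)}{4k_3\beta_1\beta_2}.
\ee
On the energy shell, the line $E=0$ meets the smooth conic $U=0$ only at $\tau_1=\tau_2=0$, where the two are tangent. This point lies inside the integration domain if and only if $K_1<0$ and $K_2<0$. It is the singular point of section \ref{sec:fourth}, and there is no other.

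In the other sectors we set $\delta z=\ii0$, $\sigma_1=\beta_1/(q\tau_2)$ and $\sigma_2=\beta_2/(q\tau_1)$. Then
\begin{align}
J&=\frac{8\pi^2}{s^2q^2}\int_0^{k_1}\dd\sigma_1\int_0^{k_2}\dd\sigma_2\left[\frac{1}{\sigma_1+\sigma_2}-\frac{1}{\sigma_1+\sigma_2+k_3}\right]\notag\\
&=\frac{8\pi^2}{s^2q^2}\left[\sum_{i=1}^3\bigl(K_i\ln|K_i|-k_i\ln|k_i|\bigr)-q\ln q+\ii\pi\,\Xi\right].
\end{align}
If one of $K_1,K_2$ is negative, the corresponding path passes through infinity, where the integrand decays as $\sigma^{-2}$. The term $\Xi$ comes from the two poles and is a piecewise linear function of the $k_i$.

Thus $J$ has no singularity when a wave number vanishes. The weight in (\ref{eq:cross}) is locally bounded and decays exponentially at large $|k_i|$, so these sectors contribute $O(\epsilon^7)$. If all $k_i>0$, no pole is met and $J$ is real, in agreement with reference \cite{KCS}.

\section{Power counting with multiple resonances}
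\label{app:count}

Consider a time-ordered skeleton diagram with $N\ge2$ loops. It has $N$ splittings, $N$ mergings and $2N-1$ denominators. We measure wave numbers in units of $\epsilon$, angles in units of $s\epsilon$ and denominators in units of $\gamma\epsilon^3$. Relative to $\Gamma^0$, the diagram is then $\lambda^{2(N-1)}$ times a dimensionless integral, in which each denominator has an imaginary part at least of order $\lambda^2$. We estimate this integral at fixed generic longitudinal wave numbers, in the spirit of the crossing estimates of kinetic theory \cite{EY}.

For each splitting $k\to k_1,k_2$ we take $\bm\xi=\bth_1-\bth_2$ as the integration variable. The outgoing directions are $\bth+(k_2/k)\bm\xi$ and $\bth-(k_1/k)\bm\xi$, and the denominator changes by $k_1k_2(s^2k^2-\xi^2)/2k$. A merging changes the denominator by minus the same expression, with $\bm\xi$ the relative angle of the merging lines.

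We integrate backwards in time. Each of the $N$ denominators that follow a splitting is linear in the corresponding $\xi^2$, and gives at most a logarithm. If we bound each of the other $N-1$ denominators by $\lambda^{-2}$, the diagram is $O_*(1)$. Any gain must come from the azimuths.

Before the first merging, the diagram is a tree and the denominators do not depend on the azimuths. The relative angle of the first two merging lines is $\sum_{j=1}^\nu c_j\bm\xi_j$. The sum runs over the $\nu$ splittings on the path joining these lines, and the $c_j$ are nonzero. The value $\nu=1$ would be a self-energy insertion, so $\nu\ge2$. Two cases arise.

$(i)$ If $\nu\ge3$, we regard $|\sum c_j\bm\xi_j|^2$ as a function of the $\nu-1\ge2$ relative azimuths. Apart from its zero minimum, its critical points are the aligned configurations, which are nondegenerate for generic lengths. It therefore falls in a given interval of width $d$ on a set of measure $O(d\ln(1/d))$. The denominator gives logarithms instead of $\lambda^{-2}$, and the diagram is $O_*(\lambda^2)$.

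$(ii)$ If $\nu=2$, the squared length has the form $A+B\cos\phi$. The measure of the same set is at most $O(d^{1/2})$, and we gain one factor $\lambda$. For $N=2$ this is the term (\ref{eq:Sx}). For $N\ge3$, the two splittings and the merging form a triangle, which acts as a single splitting. Its overall azimuth is still free, since the denominators considered so far do not depend on it. Contracting the triangle leaves a skeleton diagram with $N-1\ge2$ loops. The same argument applied to its first merging yields at least one more factor $\lambda$.

Every skeleton diagram with $N\ge3$ is thus $O_*(\lambda^2)$ relative to $\Gamma^0$.

The vertex (\ref{eq:vertex}) remains bounded when a wave number $k$ tends to zero, while the resonant phase space of the corresponding loop shrinks as $k^2$. Soft phonons therefore do not enhance the count. We have not turned this last remark into a bound uniform in all the wave numbers, and we make no claim on the convergence of the series.

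\section{Check with the kinetic equation}
\label{app:boltz}

For $\tq\ll1$ the mode $\qq$ is a classical sound wave acting on the thermal phonons. It modulates the energy of a phonon $x$ with the amplitude $gx\sqrt q/L^{3/2}$. In the collisionless regime, the linearised kinetic equation \cite{Maris} gives
\be
\Sigma(z)=\frac{g^2q^2}{\epsilon}\int\frac{\dd^3x}{(2\pi)^3}\;x\left[\frac{1}{z-\qq\cdot\nabla_{\mathbf x}\omega_{\mathbf x}+\ii\mathcal I}\right]x\,n_x(1+n_x).
\ee
Here $\mathcal I$ is the linearised three-phonon collision operator, acting on everything to its right. Its diagonal part is $\Gamma^0_x$, and it leads to the denominator $D_1=z-\qq\cdot\nabla_{\mathbf x}\omega_{\mathbf x}+\ii\Gamma_x^0$. This is the small-$q$ limit of (\ref{eq:D}).

The collision $x+y\leftrightarrow Q$ also couples the occupation numbers of $x$ and $y$:
\be
(\mathcal I\,\delta n)_{\mathbf x}\supset\int\frac{\dd^3y}{(2\pi)^3}\,2\pi g^2xyQ\,\delta(D_0)\,n_xn_y(1+n_Q)\,\frac{\delta n_{\mathbf y}}{n_y(1+n_y)},
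\ee
where $D_0=\omega_{\mathbf x+\mathbf y}-\omega_{\mathbf x}-\omega_{\mathbf y}$. To first order in this term,
\be
\delta\Sigma=\frac{g^4q^2}{\epsilon}\int\frac{\dd^3x\,\dd^3y}{(2\pi)^6}\,x^2y^2Q\,n_xn_y(1+n_Q)\,\frac{-2\pi\ii\,\delta(D_0)}{D_1D_2}.
\ee
We write $-2\pi\ii\,\delta(D_0)=1/(D_0+\ii0)-1/(D_0-\ii0)$. The second term has its pole on the same side as those of $1/D_1$ and $1/D_2$, so it does not pinch the contours. The first term is exactly the integrand of (\ref{eq:cross}), because $V\cN\to q^2x^2y^2Q\,n_xn_y(1+n_Q)/\epsilon$.

The remaining off-diagonal elements couple $x$ to $Q$. There $D_0$ varies in opposite directions with the two sound denominators, so one contour can always be displaced and no singularity results. The kinetic equation thus reproduces (\ref{eq:smallq}), including its sign and its coefficient.

\begin{thebibliography}{99}
\bibitem{LK} L.D. Landau, I.M. Khalatnikov, Zh. Eksp. Teor. Fiz. 19, 637 (1949).
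\bibitem{Beliaev} S.T. Beliaev, Sov. Phys. JETP 7, 299 (1958).
\bibitem{HM} P.C. Hohenberg, P.C. Martin, Ann. Phys. (N.Y.) 34, 291 (1965).
\bibitem{PS} L.P. Pitaevskii, S. Stringari, Phys. Lett. A 235, 398 (1997).
\bibitem{KCS2016} H. Kurkjian, Y. Castin, A. Sinatra, Phys. Rev. A 93, 013623 (2016).
\bibitem{Open} Y. Castin, \emph{Open questions for strongly interacting Fermi gases with zero-range interactions}, arXiv:2410.20866.
\bibitem{CT} Y. Castin, M. Tsimokha, \emph{Phonon number relaxation in a 3D superfluid with a concave acoustic branch}, arXiv:2604.18298.
\bibitem{KCS} H. Kurkjian, Y. Castin, A. Sinatra, \emph{Three-phonon and four-phonon interaction processes in a pair-condensed Fermi gas}, arXiv:1611.01954.
\bibitem{Bighin} G. Bighin, L. Salasnich, P.A. Marchetti, F. Toigo, \emph{Beliaev damping of the Goldstone mode in atomic Fermi superfluids}, arXiv:1507.08535.
\bibitem{EM} M.A. Escobedo, C. Manuel, \emph{Effective field theory and dispersion law of the phonons of a non-relativistic superfluid}, arXiv:1004.2567.
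\bibitem{CSS} Y. Castin, A. Serafin, A. Sinatra, \emph{Phonon damping in a 2D superfluid: insufficiency of Fermi's golden rule at low temperature}, arXiv:2307.12705.
\bibitem{DP} J. Derezi\'nski, L. Pettinari, \emph{Damping of phonons in Bose gas at low temperatures}, arXiv:2602.07701.
\bibitem{AW} H. Araki, E.J. Woods, J. Math. Phys. 4, 637 (1963).
\bibitem{TU} Y. Takahashi, H. Umezawa, Collective Phenomena 2, 55 (1975).
\bibitem{Landau} L.D. Landau, Nucl. Phys. 13, 181 (1959).
\bibitem{ZS} V.E. Zakharov, E.I. Schulman, Physica D 1, 192 (1980).
\bibitem{SW} D.T. Son, M. Wingate, Ann. Phys. (N.Y.) 321, 197 (2006).
\bibitem{EY} L. Erd\H{o}s, H.-T. Yau, Comm. Pure Appl. Math. 53, 667 (2000).
\bibitem{Maris} H.J. Maris, Rev. Mod. Phys. 49, 341 (1977).
\end{thebibliography}

\end{document}
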